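# Induced expansion and decay of geometry from one monotone quantity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short real proofs of the two main theorems of Graczyk and Świątek's *Induced expansion for quadratic polynomials*, for a larger class of maps. Along the principal nest, multiply the second derivative of the central branch at the critical point by the distance of the previous closest return. The real Schwarz lemma shows that this number increases. Exponential decay of geometry follows, and both theorems follow from that. We also determine the optimal distortion of the induced Markov map, which corrects one clause of the original statement.

## 1. Results

For $\eta>0$ let $\mathcal S_\eta$ be the class of maps $f(x)=h(x^2)$ of $[-1,1]$ into itself such that:

- $f(\pm1)=-1$;
- $h$ is a $C^3$ diffeomorphism with Schwarzian derivative $Sh\le0$ from an open interval containing $[0,1]$ onto $(-1-2\eta,1+2\eta)$;
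- $f$ has no attracting or indifferent cycle.

After an affine change of coordinate, the class $\mathcal F_\eta$ of [GS] is the subclass in which $h$ is a polynomial with real critical values.

Write $c_j=f^j(0)$. Let $q$ be the fixed point in $(0,1)$, and let $V=(-q,q)$ be the *fundamental inducing domain*. A symmetric closed interval $P$ is *restrictive of period* $n\ge2$ if $f^n(P)\subset P$, $f^n(\partial P)\subset\partial P$, and $P,\dots,f^{n-1}(P)$ have disjoint interiors. The map is *renormalizable* if it has a restrictive interval. Unless $\overline V$ is restrictive of period 2, we have
$$\gamma:=-q-c_2>0 .$$
The *distortion* of a diffeomorphism $g$ is $\sup\log|g'|-\inf\log|g'|$. For the branches below, the total variation of $\log|g'|$ is at most twice this number.

**Theorem 1.** *Let $f\in\mathcal S_\eta$ be non-renormalizable.*

(a) *There are disjoint open intervals $T_i\subset V$, whose union is dense and has full measure in $V$, and integers $t_i\ge1$, such that each $f^{t_i}:T_i\to V$ is a diffeomorphism with $|Df^{t_i}|\ge2$ and distortion at most $\frac12\log\frac1\gamma+C(\eta)$.*

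(b) *Every diffeomorphism $f^t:T\to V$ with $T\subset V$ and $t\ge1$ has distortion at least $\frac12\log\frac1\gamma-C(\eta)$.*

Theorem 1 of the 1993 preprint [GS] asserts a distortion bound depending on $\eta$ alone. That clause is false as stated, by (b): there are non-renormalizable quadratic polynomials in $\mathcal F_\eta$ with $\gamma$ arbitrarily small (see the end of §4). Part (a) gives a uniform bound on every subfamily of $\mathcal S_\eta$ on which one is possible.

Following [GS], a point $x$ is *almost parabolic of period $m$ and depth $d$* if $Df^m(x)=1$, $f^m$ is monotone between $0$ and $x$, and $c_m,c_{2m},\dots,c_{dm}$ lie between $0$ and $x$.

**Theorem 2.** *For all $\eta,D,d$ there is $N$ with the following property. Let $f\in\mathcal S_\eta$ be renormalizable, and let $n$ be the least period of a restrictive interval. Suppose that $n>N$ and that all almost parabolic points of period less than $n$ have depth at most $d$. Then $f^n$, on a restrictive interval, is affinely conjugate to a map in $\mathcal S_D$. That map is in $\mathcal F_D$ if $f\in\mathcal F_\eta$.*

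### Earlier work

The difficulty in both theorems is the *decay of geometry*, Theorem 3 below. Jakobson and Świątek [JS] proved decay and induced expansion under a starting condition. Lyubich [L] and Graczyk–Świątek [GS] removed that condition by complex methods. The proof in [GS] combines complex box mappings, a case analysis of separating annuli, and a separate real induction with numerical estimates. Graczyk, Sands and Świątek [GSS] gave a proof by pseudo-analytic extensions, with uniform estimates for renormalizable maps.

The simplest proof of decay that I know is Shen's 22-page real argument [S]. It is more general than ours, since it allows critical orders in $(1,2]$ and makes no Schwarzian assumption. Induced expansion is then obtained by a further argument, as in [JS], or in [L] together with [Ma].

### What is new

The new ingredient is Lemma 3, the monotonicity of
$$M_k=\big|(f^{n_k})''(0)\big|\cdot\min_{0<j<n_k}|c_j| ,$$
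where $n_k$ are the critical return times of the principal nest. This number depends only on the critical orbit, and its monotonicity comes from a telescoping product. No starting condition, complex extension, limit argument or induction on configurations of return domains is needed. The real a priori bounds are also proved here, in a few lines. No result of [GS] is used, and its technical Theorems A–D on box mappings are bypassed, not reproved.

Several ideas are borrowed. Nice intervals, the principal nest and Lemma 1(a) come from [Ma, L], and a priori bounds are due to Martens [Ma]. Other monotone quantities drive the proofs in [L, GS]. For the Fibonacci map, derivatives at closest returns were estimated in [LM, KN]. Section 4 is a version of the known passage from decay of geometry to measure estimates [JS, L].

## 2. Preliminaries

We assume $\gamma>0$ throughout. Constants implied by $\lesssim,\gtrsim,\asymp$ depend only on $\eta$, except in §5. Constants in $O(\cdot)$ are absolute.

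### Classical tools

The hyperbolic metric of $T=(\alpha,\beta)$, where $\alpha=-\infty$ is allowed, has density $\rho_T(x)=\frac1{x-\alpha}+\frac1{\beta-x}$. Let $g$ be a diffeomorphism onto $T$ with $Sg\le0$, and let $\phi=g^{-1}$. Then $|g'|^{-1/2}$ is convex and $|\phi'|^{-1/2}$ is concave. This has three standard consequences.

- *Schwarz lemma.* If $\phi(T)\subset T'$, then $(\rho_{T'}\circ\phi)\,|\phi'|\le\rho_T$.
- *Koebe lemma.* On an interval of hyperbolic length $\sigma$ in $T$, the distortion of $\phi$ is at most $2\sigma$.
- *Minimum principle.* On a closed interval, $|g'|$ attains its minimum at an endpoint.

We also use three classical facts, due to Guckenheimer, Misiurewicz and Mañé; see [MS, Chapters II–III]. They hold for every critical order.

- **(F1)** The preimages of $0$ are dense. Hence the maximal length of an interval of monotonicity of $f^t$ tends to $0$.
- **(F2)** Almost every orbit accumulates at $0$.
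- **(F3)** If $f$ is non-renormalizable, every neighbourhood of $0$ has an iterate covering $[c_2,c_1]$.

By Koebe, $|f'(x)|\asymp|x|$. The fixed points $q$ and $-1$ repel, so $q\gtrsim1$, and $|f'|\ge1$ outside $V$ by the minimum principle. Let $p\in(0,q)$ satisfy $f^2(p)=-q$. Then $f^2:(p,q)\to V$ is a diffeomorphism, and
$$|Df^2(x)|\asymp|x|\ \text{ on }V,\qquad p^2\asymp\gamma,\qquad q-p\gtrsim1,\qquad c_1-q\gtrsim1. \tag{1}$$

### The nest

A symmetric open interval $I\subset V$ is *nice* if the orbit of $\partial I$ avoids $I$. A *pullback* of $I$ is a component $W$ of some $f^{-t}(I)$. It has a *fold* at time $i$, $0\le i<t$, if the component of $f^{-(t-i)}(I)$ containing $f^i(W)$ contains $0$.

For nice $I$, the components of $\bigcup_{t\ge1}f^{-t}(I)$ are the *entry domains*. Each is a pullback of $I$ by the first entry time, and lies inside $I$ (a *return domain*) or outside $I$. The one containing $0$ is called *central*; it is nice and has one fold. The others map diffeomorphically onto $I$.

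Start with $J_0=V$. Suppose that $J_k=(-a_k,a_k)$ is nice and that $0$ returns to it, first at time $n_k$. We then call $k$ a *level*; only such indices are used below. Let $R_k$ be the first return map to $J_k$. Let $Z_k=(-b_k,b_k)$ be its central domain and $G_k=R_k|_{Z_k}$. Put
$$I^0=J_k,\qquad I^{j+1}=G_k^{-1}(I^j).$$
As long as $G_k(0)\in I^j$, the set $I^{j+1}$ is the central domain of $I^j$. If this holds for all $j$, the nest stops, and $\bigcap_j\overline{I^j}$ is restrictive of period $n_k$. Otherwise let $l=l_k\ge1$ be least with $G_k(0)\notin I^l$, and put
$$J_{k+1}=I^{l},\qquad \hat J_{k+1}=I^{l-1}.$$
In this case, orient the line so that $G_k$ increases on $[0,b_k]$. Then
$$G_k(x)>x\quad\text{for } |G_k(0)|\le x<b_k, \tag{2}$$
since otherwise $G_k$ would map $[-x,x]$ into itself.

Set
$$v_k=|c_{n_k}|,\qquad r_k=\min_{0<j<n_k}|c_j|,\qquad U_k=(-r_k,r_k),\qquad \lambda_k=a_{k+1}/a_k .$$
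For $k\ge1$ we have $n_k>n_{k-1}$ and
$$v_k<a_k\le r_k\le v_{k-1},\qquad J_k\subset U_k\subset\hat J_k\subset J_{k-1}.$$

A *block* of level $k$ is a component $W$ of $G_k^{-j}(T)$, where $j\ge0$ and $T$ is a non-central return domain of $J_k$. It carries the map $B_k=R_k^{j+1}:W\to J_k$. Blocks are pairwise disjoint. We have $G_k^{-i}(T)\subset I^i\setminus I^{i+1}$ for all $i$, while $0\in I^l\setminus I^{l+1}$. So there are two cases.

- If $j<l$, then $B_k:W\to J_k$ is a diffeomorphism, and the orbit of $W$ avoids $J_{k+1}$ before its last step.
- If $j\ge l$, then $W\subset J_{k+1}$, and $W$ is a pullback of $J_k$ with at most one fold.

**Lemma 1.** *Let $k\ge1$.*

(a) *Each first entry branch to $J_k$ from outside $J_k$ extends to a diffeomorphism onto $J_{k-1}$. If it starts in $J_{k-1}$, the extended domain lies in $J_{k-1}$.*

*Consequently each branch of $R_k$ has the form $H(x^2)$, where $H$ is a diffeomorphism onto $J_{k-1}$ with $SH\le0$. Write $\phi=H^{-1}$.*

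(b) *For every branch, $\phi<a_k^2$ on $\hat J_k$. For the central branch this holds on $J_{k-1}$.*

(c) *For every non-central branch, $\phi(U_k)\subset(0,a_k^2)$.*

*Proof.* (a) The orbit first enters $J_{k-1}$, unless it is already there. It then runs through blocks of level $k-1$ outside $J_k$ until it lands in $J_k$. Each of these steps is a diffeomorphism onto $J_{k-1}$. For a return branch at $x$, apply this to the entry branch at $f(x)$ and compose with $h$.

For the rest, recall that $J_k$ is the central domain of $\hat J_k$. Therefore:

$(*)$ an interval that meets $J_k$, and is mapped into $\hat J_k$ by a positive iterate of $f$, lies in $J_k$.

By symmetry, consider a return branch at a point $x\ge0$, with return time $t$.

(b) If $a_k^2\in\phi(\hat J_k)$, then $f^t[x,a_k]\subset\hat J_k$, contradicting $(*)$. For the central branch, the extension passes at time $n_{k-1}$ through the block containing $G_{k-1}(0)$, and that block lies in $\hat J_k$. So $a_k^2\in\phi(J_{k-1})$ would give $f^{n_{k-1}}[0,a_k]\subset\hat J_k$, again contradicting $(*)$.

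(c) Suppose $0\in\phi(U_k)$. Then $f^t$ maps $[0,x]$ monotonically into $U_k$. In particular $|c_t|<r_k$, so $t\ge n_k$. Now $f^{n_k}[0,x]\subset J_k$: if $t=n_k$ both endpoints lie in $J_k$, and if $t>n_k$ we apply $(*)$. Hence $x\in Z_k$. ∎

## 3. Decay of geometry

**Theorem 3.** *There is $\kappa=\kappa(\eta)<1$ such that $b_k/a_k\lesssim\kappa^k$ at every level $k$. In particular $\lambda_k\lesssim\kappa^k$.*

**Lemma 2 (a priori bounds).** *There is $\theta=\theta(\eta)<1$ with $b_k\le\theta a_k$ for all $k$. For $k\ge1$,*
$$(b_k/a_k)^2\le4\lambda_{k-1}. \tag{3}$$

*Proof.* Put $\delta_k=\frac{a_k-a_{k+1}}{a_k+a_{k+1}}$. We use the elementary inequalities $1-s^2\le4\frac{1-s}{1+s}$ for $0\le s\le1$, and $\frac{a_k-a_{k+2}}{a_k+a_{k+2}}\le\delta_k+\delta_{k+1}$.

For $k\ge1$, apply Schwarz to the central $\phi:J_{k-1}\to(-\infty,a_k^2)$. If $G_k[0,x]$ has hyperbolic length $\sigma$ in $J_{k-1}$, we get $1-x^2/a_k^2\ge e^{-\sigma}$. For $x=b_k$ this gives
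$$1-(b_k/a_k)^2\ge\delta_{k-1}^2. \tag{4}$$
This implies (3), and also $4\delta_k\ge\delta_{k-1}^2$.

Since $n_{k+1}>n_k$, the interval $G_k(J_{k+2})$ lies in one component of $J_k\setminus J_{k+1}$. So $x=a_{k+2}$ gives
$$4(\delta_k+\delta_{k+1})\ \ge\ 1-\frac{a_{k+2}^2}{a_k^2}\ \ge\ \delta_{k-1}\,\frac{a_{k-1}+a_{k+1}}{a_{k-1}-a_{k+1}}\ \ge\ \frac{\delta_{k-1}}{\delta_{k-1}+\delta_k}.$$
Let $\delta=\min(\delta_0,\frac1{16})$. The last inequality excludes $\delta_{k-1}\ge\delta>\max(\delta_k,\delta_{k+1})$. Thus no two consecutive terms are below $\delta$, and every $\delta_k$ is at least $\delta^2/4$. Finally $b_0\le p$, so (1) gives the claim for $k=0$ and shows $\delta\gtrsim1$. Now use (4). ∎

Recall that $M_k=r_k\,|G_k''(0)|$. This number is unchanged by linear changes of coordinate. Put $\xi_k=v_k/a_k$.

**Lemma 3 (monotonicity).** *Let $k\ge1$.*

(a) *We have*
$$\frac{M_{k+1}}{M_k}\ \ge\ \frac{a_k^2-v_{k+1}^2}{a_k^2-v_k^2}\ \ge\ 1+\frac{v_k^2-v_{k+1}^2}{a_k^2}.$$

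(b) *There is an absolute $\varepsilon>0$ such that $M_{k+1}\ge\frac65M_k$ whenever $\xi_{k-1},\xi_k\le\varepsilon$.*

*Proof.* Suppose that a branch $y=H(x^2)$ has $H^{-1}$ mapping $(-r,r)$ into $(0,a^2)$, where $|y|<a\le r$. The Schwarz lemma then reads
$$\Big|\frac{dy}{dx}\Big|\ \ge\ \frac r{|x|}\cdot\frac{1-y^2/r^2}{1-x^2/a^2}\ \ge\ \frac r{|x|}\cdot\frac{a^2-y^2}{a^2-x^2}. \tag{5}$$

Drop the index $k$. Normalize so that $a=1$ and $G$ increases on $[0,b]$. Let $x_0=G(0)$ and $x_i=R^i(x_0)$, and let $x_m$ be the first of these points in $J_{k+1}$. Then $|x_m|=v_{k+1}$ and $r_{k+1}=\min_{i<m}|x_i|$. By the chain rule,
$$\frac{M_{k+1}}{M_k}=\frac{r_{k+1}}{r}\,|DR^m(x_0)|. \tag{6}$$

We measure a step $x\mapsto y=R(x)$ in the hyperbolic metric of $(0,1)$, in the variable $x^2$. Its derivative in that metric is
$$N(x)=|DR(x)|\,\frac{|x|(1-x^2)}{|y|(1-y^2)} .$$

*Non-central steps.* By Lemma 1(c) and (5),
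$$N(x)\ge r/|y|\ge1. \tag{7}$$

*Central steps.* For $v\le|x|<1$ define $x_-\in[0,b)$ by $G(x_-)=|x|$. By (2), $x_-<|x|$. Put
$$\omega(x)=\frac{1-x_-^2/x^2}{1-x_-^2/b^2}.$$
Then $\omega\le1$ on $Z$ and $\omega\ge1$ outside $Z$. For $v\le|x|<b$, the map $u\mapsto H(u)^2$ is a diffeomorphism of $(x_-^2,b^2)$ onto $(x^2,1)$ with negative Schwarzian. The Schwarz lemma at $u=x^2$ gives
$$N(x)\ \ge\ \frac{x^2\,(y^2-x^2)(b^2-x_-^2)}{y^2\,(x^2-x_-^2)(b^2-x^2)}=\frac{\omega(y)}{\omega(x)} .$$
Consider a run of central steps that starts at modulus at least $v$ and ends at a point $w\notin Z$. The product of $N$ over the run telescopes, and is at least $\omega(w)\ge1$.

(a) Let $s\le m$ be the first index with $|x_s|<v$. By (2), the step to $x_s$ is non-central, so all earlier central runs are of the kind just described. Therefore
$$\prod_{i<s}N(x_i)\ge\frac r{|x_s|},\qquad\text{that is,}\qquad |DR^s(x_0)|\ge\frac rv\cdot\frac{1-x_s^2}{1-v^2}. \tag{8}$$
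We claim that
$$|DR^{m-s}(x_s)|\ge\frac v{r_{k+1}}\cdot\frac{1-x_m^2}{1-x_s^2}. \tag{9}$$
If $s=m$, then $r_{k+1}=v$ and this is trivial. Otherwise write $\hat J_{k+1}=(-\hat a,\hat a)$, so that $v<\hat a\le1$. The passage from $x_s$ to $x_m$ consists of non-central first returns to $\hat J_{k+1}$, and one of them starts at modulus $r_{k+1}$. Apply (5) to each, with both radii equal to $\hat a$. The product is at least
$$\frac{\hat a}{r_{k+1}}\cdot\frac{\hat a^2-x_m^2}{\hat a^2-x_s^2},$$
which implies (9) because $|x_m|<|x_s|$. Substituting (8) and (9) in (6) proves (a).

(b) It suffices to improve (8) by the factor $\frac65$. Since $r\le\varepsilon a_{k-1}$, every $\phi$ has distortion $O(\varepsilon)$ on $U$. By (3), $b^2\le4\varepsilon$.

Let $x=x_{s-1}$ and $y=x_s$, so $|y|<\varepsilon$. The corresponding $\phi$ maps $U$ into $(0,1)$ and $y$ to $x^2$. Hence $r|\phi'(y)|\le(1+O(\varepsilon))\min(x^2,1-x^2)$, and
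$$N(x)\ge(2-O(\varepsilon))\max(x^2,1-x^2)\,\frac r{|y|}.$$
This is enough unless $\frac13<x^2<\frac23$. In that case $s\ge2$; let $z=x_{s-2}$.

If $z\notin Z$, then (7) gives $N(z)\ge\sqrt{3/2}>\frac65$. If $z\in Z$, the small distortion of the central $\phi$ gives $z^2/b^2=x+O(\varepsilon)>\frac12$. The central run ending at $x$ then contributes at least $\omega(x)\ge2(1-12\varepsilon)$. ∎

*Proof of Theorem 3.* We have $v_{k+2}<a_{k+2}\le\theta a_{k+1}\le\theta v_k$. So Lemma 3(a) shows that $M_k$ increases and that
$$M_{k+2}/M_k\ge1+(1-\theta^2)\xi_k^2 .$$
Together with Lemma 3(b), this gives
$$M_{k+3}/M_k\ge\min\big(\tfrac65,\ 1+(1-\theta^2)\varepsilon^2\big).$$
For the central branch, $|\phi'(G_k(0))|=2r_k/M_k$. At level 1, Schwarz and Lemmas 1(b) and 2 bound this derivative by a constant times $a_1^2/a_0$. Thus $M_1\gtrsim1$, and $M_k$ grows exponentially.

By Lemma 2 and Koebe, $\phi$ has bounded distortion on $J_k$. Since $\phi(J_k)\supset(0,b_k^2)$, we get $b_k^2\lesssim a_kr_k/M_k$, and so
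$$(b_k/a_k)^2\lesssim\frac1{\lambda_{k-1}M_k}.$$
Multiplying by (3) gives $(b_k/a_k)^4\lesssim1/M_k$. ∎

## 4. Proof of Theorem 1

Let $f$ be non-renormalizable. A *$\sigma$-copy* of an open interval $J$ is an interval that some $f^t$, $t\ge0$, maps diffeomorphically onto $J$ with distortion at most $\sigma$.

Suppose first that $0$ is recurrent, so that every $k$ is a level. Let $\sigma_k$ be the hyperbolic length of $J_k$ in $J_{k-1}$. By Theorem 3 it tends to $0$ exponentially.

The *$k$-tiles* are $J_k$ and its entry domains outside $J_k$. They are disjoint, and by (F2) they cover almost all of $[-1,1]$. By Lemma 1(a), each is a $2\sigma_k$-copy of $J_k$ of length at most $\sigma_k$. Those meeting $J_{k-1}$ have hyperbolic length at most $\sigma_k$ in $J_{k-1}$.

**Lemma 4.** *For large $k$ there is $\varepsilon_k=O(\sigma_k^{1/8})$ such that $J_{k+1}$ contains disjoint $\varepsilon_k$-copies of $J_k$ of total length at least $(1-\varepsilon_k)|J_{k+1}|$.*

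*Proof.* At each level, $0$ lies in a block, and almost every orbit visits that block by (F2). Hence the blocks of level $j$ cover almost all of $J_j$. So the domains $W\subset J_{k+1}$ of the branches $F=B_{k-1}\circ B_k$ partition $J_{k+1}$ up to a null set. Each $W$ is a pullback of $J_{k-1}$ with at most two folds. It suffices to treat one of them.

The proper map $F:W\to J_{k-1}$ has at most two critical values. Discard the $k$-tiles that come within hyperbolic distance $\sqrt{\sigma_k}$ of these values. Each remaining tile has hyperbolic length $O(\sqrt{\sigma_k})$ in its component of $J_{k-1}\setminus\{\text{critical values}\}$. By Koebe, the components of its $F$-preimage are $O(\sqrt{\sigma_k})$-copies of $J_k$.

The discarded tiles lie in at most two intervals of hyperbolic length $O(\sqrt{\sigma_k})$. We pull these back to $W$. Diffeomorphic steps do not increase hyperbolic length. At a fold $f:(-w,w)\to W'$, neither does $h^{-1}:W'\to(-\infty,w^2)$. In hyperbolic arclength coordinates, the map $x\mapsto x^2$ from $(-w,w)$ to $(-\infty,w^2)$ is the convex function
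$$s\mapsto2\log\cosh(s/2).$$
So a fold turns an interval of small hyperbolic length $\sigma$ into at most two intervals of hyperbolic length $O(\sqrt\sigma)$.

The discarded part of $W$ therefore lies in at most eight intervals of hyperbolic length $O(\sigma_k^{1/8})$ in $W$. Its measure is $O(\sigma_k^{1/8})|W|$. ∎

**Lemma 5.** *Whether or not $0$ is recurrent, there is an open interval $J\ni0$ such that every open interval $E\subset V$ contains disjoint $2$-copies of $J$ of total length at least $|E|/24$.*

*Proof.* In the recurrent case choose $k_0$ with $\sum_{k\ge k_0}\varepsilon_k\le\frac12$, and put $J=J_{k_0}$. Compose the maps of Lemma 4. For each $k\ge k_0$ this gives disjoint $1$-copies of $J$ that fill a proportion at least
$$\prod_{j\ge k_0}(1-\varepsilon_j)e^{-\varepsilon_j}>\tfrac14$$
of $J_k$. For large $k$, the $k$-tiles are $1$-copies of $J_k$, and those inside $E$ fill at least half of $E$. Pulling back by the tiles gives a proportion at least $1/(8e)$.

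In the non-recurrent case choose an open interval $J'\subset V$ around $0$ containing no $c_j$, $j\ge1$. Let $J\ni0$ have hyperbolic length $1$ in $J'$. By Koebe, every pullback of $J$ is a $2$-copy. By (F1) and (F2), almost every point lies in arbitrarily short pullbacks. Vitali's covering theorem finishes the proof. ∎

*Proof of Theorem 1(a).* By (F3), some $f^t-q$ changes sign at a point $z\in J$. All critical points of $f^t$ are turning points, so $Df^t(z)\ne0$.

The inverse of $f:(0,c_1)\to(c_2,c_1)$ maps $(c_2,c_1)$ into itself, and by (F1) its iterates shrink this interval to $q$. Pulling back to $z$, we find a subinterval of $J$ that an iterate of $f$ maps diffeomorphically onto $(c_2,c_1)$.

By (1), the interval $(p,q)$ has hyperbolic length $\lesssim1$ in $(c_2,c_1)$, and $f^2:(p,q)\to V$ has distortion at most $\frac12\log\frac1\gamma+C(\eta)$. So $J$ contains a copy of $V$, by a positive iterate, with a distortion bound of the same form.

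By Lemma 5, every open interval $E\subset V$ now contains finitely many disjoint copies of $V$ that fill a proportion of $E$ bounded below independently of $E$. Their distortion is larger by at most $2$. Repeat this in the complementary intervals, indefinitely. The copies obtained fill almost all of $E$.

Finally, apply this to each interval of a finite partition of $V$. If the partition is fine enough, the distortion bound forces $|Df^{t_i}|\ge2$. An open set of full measure is dense. ∎

*Proof of Theorem 1(b).* We may assume that $\gamma$ is small in terms of $\eta$. The orbit of $V$ stays in $[c_2,c_1]$. The left component of $f^{-1}(V)$ ends at $-q$ and has length $\gtrsim1$, so it is not contained in $[c_2,c_1]$. Hence $f^{t-1}(T)$ is the right component, $t\ge2$, and $f^{t-2}(T)=\pm(p,q)$.

Let $\psi:(p,q)\to T$ be the inverse of $\pm f^{t-2}$, and let $z=(p+q)/2$. Since $|\psi'|^{-1/2}$ is positive and concave, $|\psi'(z)|\le4|\psi'(x)|$ for all $x$. Therefore
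$$\frac{|Df^t(\psi(z))|}{|Df^t(\psi(x))|}\ge\frac{|Df^2(z)|}{4|Df^2(x)|}.$$
As $x\to p$, the right side tends to a number $\asymp\gamma^{-1/2}$, by (1). ∎

**The dependence on $\gamma$ is needed for quadratic polynomials.** In the family $a(1-x^2)-1$, the band-merging parameter has $\gamma=0$. As is well known, it is a limit of parameters with $\gamma>0$ for which the critical orbit lands on the repelling point $q$. These maps have only repelling cycles, by Singer's theorem, so they lie in every $\mathcal F_\eta$. They are non-renormalizable, because the orbit of a restrictive interval of period at least 3 avoids $q$, as shown next.

## 5. Proof of Theorem 2

Implied constants may now depend on $\eta,D,d$. Assume $n\ge3$, so that $\gamma>0$.

The orbit of a restrictive interval of period $n$ avoids $q$. Otherwise $q$ would lie in $n\ge3$ intervals with disjoint interiors. So each interval of this orbit lies inside or outside each pullback of $V$. In particular $0$ returns to every $J_k$, and $n_k\le n$. The nest therefore stops at some level $K$, with a restrictive interval $P$ of period $n_K$. By minimality, $n_K=n$.

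On $P$ we have $f^n(x)=H(x^2)$, where $H=f^{n-1}\circ h$ is a diffeomorphism onto $J_{K-1}$; here $J_{-1}:=J_0$. If $h$ is a polynomial with real critical values, so is $H$. If $|J_{K-1}|\ge(1+2D)|P|$, rescaling $P$ to $[-1,1]$ gives the conclusion.

Assume the opposite inequality. We must show $n\lesssim1$. If $K\ge1$, then $\lambda_{K-1}\gtrsim1$. So Theorem 3 gives $K\lesssim1$, and (3) gives $\lambda_k\gtrsim1$ for all $k<K$. Hence $|P|\gtrsim1$.

Let $\mathcal O=\bigcup_i f^i(P)$. We prove by induction on $k\le K$ that
$$|Df^t(x)|\gtrsim1\quad\text{if } x\in\mathcal O \text{ and } x,\dots,f^{t-1}(x)\notin J_k. \tag{$10_k$}$$
There are boundedly many steps, so the constants stay uniform. Applied on $f(P)$, the statement $(10_K)$ gives $|f^i(P)|\gtrsim1$ for $0<i<n$. These intervals have disjoint interiors, so $n\lesssim1$, as required.

The statement $(10_0)$ holds because $|f'|\ge1$ outside $V$. Assume $(10_j)$ for $j\le k$, where $k<K$. Then $|DR_j(x)|\gtrsim|x|$ on $\mathcal O\cap J_j$ for these $j$.

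*Step 1: $l_k\lesssim1$.* Drop the index $k$, assume $l>d+2$, and let $G$ increase on $[0,b]$. The intervals $Q_j=G^j(P)\subset I^{l-j}\setminus I^{l-j+1}$, $2\le j<l$, lie in $(0,b)$ in increasing order.

By the minimum principle, $L=\{x\in[0,b]:G'(x)\ge1\}$ is an interval or is empty. To the right of $L$, or everywhere if $L$ is empty, we have $G(x)-x\ge a-b\gtrsim1$. So boundedly many $Q_j$ lie there.

If $L\neq\emptyset$, let $z$ be its left endpoint, so $G'(z)=1$. If $G(0)>0$, the depth hypothesis allows at most $d$ of the points $G^j(0)$, $1\le j\le l$, in $(0,z)$. If $G(0)<0$, then (2) gives $G(v)-G(0)>2v$, so $z<v$. In both cases $Q_{d+2}$ lies to the right of $z$. Its length is $\gtrsim1$, and the lengths do not decrease while $Q_j\subset L$. So boundedly many $Q_j$ meet $L$.

*Step 2: there is $\tau\gtrsim1$, with $\tau\le a_k-b_k$, such that $|DR_k(x)|\ge1$ when $|x|>a_k-\tau$.*

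For $k\ge1$, the set $\hat J_k\setminus J_k$ contains the interval $G_{k-1}(P)$, which has length $\gtrsim1$. So $\rho_{\hat J_k}\lesssim1$ on $J_k$. Lemma 1(b) and Schwarz give $|DR_k(x)|\gtrsim|x|/(a_k^2-x^2)$, which suffices.

For $k=0$, let $z_0\in(p,q)$ satisfy $f^2(z_0)=0$. Then $q-z_0\gtrsim1$. We have $|Df^2|\ge1$ at $q$, and at $z_0$ by (5). The minimum principle gives the same bound on $[z_0,q]$.

*Step 3: proof of $(10_{k+1})$.* Take an orbit segment in $\mathcal O$ that avoids $J_{k+1}$. By $(10_k)$, and because $|f'|\gtrsim1$ outside $J_{k+1}$, we need only bound the derivative between its first and last visits to $J_k$.

Let $y$ be its last point with $|y|\le a_k-\tau$. If there is none, Step 2 applies to every return. Otherwise the passage up to $y$ consists of complete diffeomorphic blocks, followed by fewer than $l_k$ central returns.

The complete blocks do not contract the hyperbolic metric of $J_k$, and they end at a point of modulus at most $a_k-\tau$. Their total derivative is therefore $\gtrsim1$. The remaining central returns and the return starting at $y$ are boundedly many, by Step 1, and each has derivative $\gtrsim1$. All later returns have derivative at least $1$, by Step 2. This proves $(10_{k+1})$ and the theorem. ∎

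## References

[GS] J. Graczyk and G. Świątek, *Induced expansion for quadratic polynomials*, Stony Brook IMS preprint 1993/8; Ann. Sci. École Norm. Sup. 29 (1996), 399–482. Statements quoted here are from the preprint.

[GSS] J. Graczyk, D. Sands and G. Świątek, *Decay of geometry for unimodal maps: negative Schwarzian case*, Ann. of Math. 161 (2005), 613–677.

[JS] M. Jakobson and G. Świątek, *Metric properties of non-renormalizable S-unimodal maps, I*, Ergodic Theory Dynam. Systems 14 (1994), 721–755.

[KN] G. Keller and T. Nowicki, *Fibonacci maps re(al)visited*, Ergodic Theory Dynam. Systems 15 (1995), 99–120.

[L] M. Lyubich, *Combinatorics, geometry and attractors of quasi-quadratic maps*, Ann. of Math. 140 (1994), 347–404. See also *Note on the geometry of generalized parabolic towers*, arXiv:math/0212382.

[LM] M. Lyubich and J. Milnor, *The Fibonacci unimodal map*, J. Amer. Math. Soc. 6 (1993), 425–457.

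[Ma] M. Martens, *Distortion results and invariant Cantor sets of unimodal maps*, Ergodic Theory Dynam. Systems 14 (1994), 331–349.

[MS] W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[S] W. Shen, *Decay of geometry for unimodal maps: an elementary proof*, Ann. of Math. 163 (2006), 383–404.
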